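# Pricing Query Complexity of Optimal Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many pricing queries a seller needs in order to learn a revenue-optimal auction for $n$ independent, non-identical bidders. A query offers a price to one bidder and reveals only whether a fresh value exceeds it. Tight bounds of this kind were known for learning a monopoly price for one buyer.

We determine the complexity of learning a $(1-\varepsilon)$-optimal single-item auction, up to polylogarithmic factors. It is $n^2\varepsilon^{-3}$ for regular bidders, $n^2\varepsilon^{-5/2}$ for monotone hazard rate (MHR) bidders, $n^2\min\{\sqrt H\varepsilon^{-5/2},\varepsilon^{-3}\}$ for regular bidders on $[1,H]$, and $n^2H\varepsilon^{-3}$ for general bidders on $[1,H]$. The upper bounds hold in every downward-closed environment.

For regular bidders, pricing queries are as powerful as observed values in every matroid: both kinds of access have complexity $\widetilde\Theta(\varepsilon^{-3}\max_S|S|^2/\mathrm{rk}(S))$. Moreover, a seller who posts prices for a single item sequentially, and sees only who buys it, learns Myerson's auction from as few rounds as a seller who sees every bid, up to polylogarithmic factors.

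## 1 Introduction

Myerson's (1981) auction maximizes revenue, but it can be run only by a seller who knows every bidder's value distribution. The theory of learning this auction from samples developed in two steps. Huang, Mansour and Roughgarden (2015) settled the case of one buyer. Guo, Huang and Zhang (2019) then settled the case of many competing bidders, which Cole and Roughgarden (2014) had posed.

A seller who experiments with posted prices never sees a sample. For this weaker feedback, the first step is complete. Paes Leme, Sivan, Teng and Worah (2023a) characterized the number of pricing queries needed to learn a monopoly price with additive error, and Tang, Wang and Zhang (2026) did so for multiplicative error. A striking conclusion of their work is that, for a regular buyer, one bit is worth as much as a whole value.

The explanation is specific to one buyer. The revenue curve has a single peak, so a search can discard almost all prices. In an auction, the price offered to a bidder varies with the other bids, and a whole range of prices matters. Learning a whole regular distribution is known to cost polynomially more with pricing queries than with samples. It is therefore unclear whether pricing queries remain as powerful once bidders compete. This paper answers that question.

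Formally, bidder $i\in[n]$ has an independent value $v_i\sim F_i$. The sets of bidders who can be served together form a known downward-closed family $\mathcal I$ that contains every singleton. For a single item, $\mathcal I$ consists of the sets of size at most one. A *pricing query* $(i,p)$ draws a fresh $v\sim F_i$ and returns $\mathbb 1\{v\ge p\}$. After adaptively chosen queries, the learner outputs a dominant-strategy truthful, individually rational auction $\mathcal M$ with nonnegative payments. We require

$$\Pr\big[\mathsf{Rev}(\mathcal M)\ge(1-\varepsilon)\,\mathsf{Opt}\big]\ge1-\delta,$$

where $\mathsf{Opt}$ is the optimal revenue. We count the total number of queries over all bidders.

**Scale hints.** Pricing queries alone cannot identify the scale of a distribution. We adopt the two remedies of Tang, Wang and Zhang (2026).

- **Value-range hint:** all values are known to lie in $[1,H]$.
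- **One-sample hint:** the learner first sees one value from each $F_i$.

### 1.1 Our Contributions

Our first result determines the complexity for every distribution class and hint considered by Tang, Wang and Zhang (2026).

**Theorem 1.1** (Informal version of Theorems 4.3, 5.3, 5.4, 6.1 and 6.2). *For a single item and $n\ge2$ bidders, the pricing query complexity is given by the last column of Table 1. The upper bounds hold in every downward-closed environment.*

| Class and hint | One buyer, queries | $n$ bidders, sampled values | $n$ bidders, queries (this paper) |
|---|---|---|---|
| Regular, one sample | $\widetilde\Theta(\varepsilon^{-3})$ | $\widetilde\Theta(n^2\varepsilon^{-3})$ | $\widetilde\Theta(n^2\varepsilon^{-3})$ |
| Regular, range | $\widetilde\Theta(\min\{H\varepsilon^{-2},\varepsilon^{-3}\})$ † | $\widetilde O(n^2\min\{H\varepsilon^{-2},\varepsilon^{-3}\})$ | $\widetilde\Theta(n^2\min\{\sqrt H\varepsilon^{-5/2},\varepsilon^{-3}\})$ |
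| MHR, either hint | $\widetilde\Theta(\varepsilon^{-2})$ | $\widetilde O(n^2\varepsilon^{-2})$ | $\widetilde\Theta(n^2\varepsilon^{-5/2})$ |
| General, range | $\widetilde\Theta(H\varepsilon^{-3})$ | $\widetilde\Theta(n^2H\varepsilon^{-2})$ | $\widetilde\Theta(n^2H\varepsilon^{-3})$ |

*Table 1. The one-buyer bounds are from Tang, Wang and Zhang (2026). The sample bounds are from Guo, Huang and Zhang (2019), counting $n$ values per profile. Tildes hide polylogarithmic factors in $n,H,1/\varepsilon,1/\delta$. Our lower bounds assume $H\ge2$ for the range hint and $\varepsilon\le c/\ln(2n)$ for MHR.*

*† The lower bound is stated there as $\Omega(H\varepsilon^{-2})$ for all $H\ge10$. Its instance $F_+$ is regular only when $\varepsilon(H-4)\le1$. For larger $H$, the bound $\widetilde O(\varepsilon^{-3})$ takes over.*

Competition thus affects the classes differently. For regular bidders, pricing queries still match samples. For MHR bidders, a second bidder already raises the exponent from $2$ to $5/2$.

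The equivalence for regular bidders holds for each matroid separately. For a matroid with rank function $\mathrm{rk}$, let

$$\Gamma=\max_{\emptyset\ne S\subseteq[n]}\frac{|S|^2}{\mathrm{rk}(S)}.$$

For example, $\Gamma=n^2/k$ when $k$ identical units are for sale.

**Theorem 1.2** (Informal version of Theorems 4.3 and 5.4). *For every matroid and regular bidders with the one-sample hint, the pricing query complexity is $\widetilde\Theta(\Gamma\varepsilon^{-3})$. The lower bound holds even if every query reveals the full value.*

Our queries can also be carried out while actually selling the item.

**Theorem 1.3** (Informal version of Corollary 7.1). *Suppose that in each round the seller offers one item at sequential posted prices and sees only who buys it. For regular bidders, $\widetilde\Theta(n\varepsilon^{-3})$ rounds are necessary and sufficient. This matches the sample complexity with fully observed value profiles.*

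A direct approach would estimate each distribution on a $(1+\varepsilon)$-grid, to the accuracy required by Guo, Huang and Zhang (2019). This multiplies their bounds by $1/\varepsilon$, giving $\widetilde O(n^2\varepsilon^{-4})$ for regular bidders. It is optimal only in the last row of Table 1. Our improvement has two parts.

The first is a reduction to single-bidder problems. In Myerson's auction, the other bids determine an opportunity cost $\lambda$ for serving a bidder, who is then offered the best price for that cost. We show that it suffices to learn such a price for every $\lambda$, with an error that may *grow linearly in $\lambda$*.

The second is a refinement algorithm that exploits this tolerance. Prices that rarely sell are expensive to test, but they are optimal only for large costs. The algorithm uses about $\varepsilon^{-1/2}$ prices where testing is cheap, and only polylogarithmically many where it is most expensive. One potential argument gives all three regular and MHR upper bounds.

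We do not optimize logarithmic factors. Beyond a single item, we prove tightness only in the setting of Theorem 1.2.

### 1.2 Further Related Works

**Sample complexity.** Running Myerson's auction on pessimistic estimates is due to Roughgarden and Schrijvers (2016) and Guo, Huang and Zhang (2019). The latter analysis uses the strong revenue monotonicity of Devanur, Huang and Psomas (2016). Chen, Huang, Majdi and Yan (2023) prove an approximate version beyond matroids, and the first half of the proof of Theorem 4.1 follows their idea. Our lower bounds use the template of Cole and Roughgarden (2014) and Guo, Huang and Zhang (2019), in which rarely active bidders compete with a known one. Hu, Huang, Shen and Wang (2021) study a different active model, which samples from chosen quantile ranges.

**Pricing query complexity.** Binary price feedback was studied for regret by Kleinberg and Leighton (2003). For one buyer, Jin, Tang, Wang and Zhang (2026) give tradeoffs between samples and queries, and Dai, Lin and Slivkins (2026) study interval queries. The multi-buyer and multi-item results that we know of concern restricted mechanisms:

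- uniform pricing (Chen, Jin, Lu and Zhang, 2025);
- sequential posted pricing (Singla and Wang, 2024);
- item pricing for a unit-demand buyer (Teng and Wang, 2025).

The last paper proves an $\Omega(n^2\varepsilon^{-3})$ bound for an ex-ante relaxation. Theorem 6.2 uses a similar perturbed equal-revenue instance.

**Approximating regular distributions.** Paes Leme, Sivan, Teng and Worah (2023a,b) show that learning a regular distribution on $[0,1]$ in Lévy distance takes $\widetilde\Theta(\varepsilon^{-5/2})$ pricing queries. Their $\varepsilon^{-1/2}$-piece approximations and perturbations, and the sandwich algorithm for convex functions (Rote, 1992), are the precursors of Sections 3 and 5. Uniform approximation does not give our bounds, which depend on the cost-dependent tolerance.

## 2 Preliminary

Throughout, $\varepsilon$ is at most a sufficiently small absolute constant. We omit the bidder index when discussing one distribution.

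**Distribution classes.** Let $q(p)=\Pr[v\ge p]$, $h=1/q$ and $R^*=\sup_ppq(p)$. A distribution on $[0,\infty)$ is *regular* if $h$ is convex on $\{p\ge0:q(p)>0\}$. It is *MHR* if $-\ln q$ is convex there. For distributions with densities these are the usual definitions (see Ewerhart, 2013). They also allow an atom at the top of the support. MHR distributions are regular.

**Lemma 2.1.** *If $F$ is regular and $0<a\le x$, then $a\,q(a)\ge(1-q(a))\,x\,q(x)$.*

*Proof.* Assume $q(x)>0$. Convexity and $h(0)=1$ give $h(a)-1\le(a/x)h(x)$. Multiply by $xq(x)q(a)$. ∎

**Additional notations.** For $z\in\mathbb R_{\ge0}^n$ let $W(z)=\max_{S\in\mathcal I}\sum_{i\in S}z_i$. The *opportunity cost* of bidder $i$ is

$$\lambda_i(z)=W(0,z_{-i})-\max_{S\in\mathcal I:\,i\in S}\ \sum_{j\in S\setminus\{i\}}z_j .$$

It lies in $[0,W(z)]$, does not depend on $z_i$, and satisfies

$$W(z)=W(0,z_{-i})+(z_i-\lambda_i(z))^+.\tag{1}$$

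We use the following standard form of Myerson's theory.

**Lemma 2.2** (Myerson, 1981; see Monteiro and Svaiter, 2010, for general distributions). *For bounded values, the ironed virtual values $\phi_i=\phi_i(v_i)\le v_i$ satisfy:*

1. *$\mathbb E(\phi_i-\lambda)^+=\sup_p(p-\lambda)q_i(p)$ for $\lambda\ge0$, and $pq_i(p)\le\mathbb E[\phi_i\mathbb 1\{v_i\ge p\}]$ for every $p$.*
2. *$\mathsf{Opt}=\mathbb E\,W(\phi^+)$, and a possibly randomized auction with winner set $X$ has revenue at most $\mathbb E\sum_{i\in X}\phi_i$.*

*For a regular distribution with density $f$, $\phi(v)=v-q(v)/f(v)$, and $\phi(v)=v$ at a top atom.*

The environment enters our upper bounds through one vector.

**Definition 2.3.** A vector $\rho\in[1/n,1]^n$ is *admissible* if it is a convex combination of indicator vectors of feasible sets, and $\sum_i\rho_i\lambda_i(z)\le W(z)$ for all $z\ge0$.

Offering monopoly prices to a feasible set shows that an admissible $\rho$ satisfies

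$$\textstyle\sum_i\rho_iR_i^*\le\mathsf{Opt}.\tag{2}$$

**Lemma 2.4.** *The vector $\rho_i=1/n$ is admissible in every environment. Every matroid has an admissible $\rho$ with $\sum_i1/\rho_i\le(1+\ln n)^2\,\Gamma$.*

All of our queries go through one subroutine.

**Lemma 2.5.** *For $\varepsilon\le1/10$ and $\beta\in(0,1]$, there is a procedure $\mathrm{Estimate}(p,\varepsilon,\beta)$ that, with probability at least $1-\delta$, returns numbers with*

$$0\le\tilde q(p)\le q(p)\le\bar q(p)\le\tilde q(p)+\varepsilon\,(q(p)+\beta).$$

*On this event it makes $O(K/(q(p)+\beta))$ queries, of which $O(K)$ are accepted. Here $K=O(\varepsilon^{-2}\log\frac1{\varepsilon\beta\delta})$.*

Both lemmas are proved in Appendix A.

## 3 A Unified Algorithm for Regular and MHR

This section treats one bidder, with a parameter $\rho\in[1/n,1]$. The goal is to learn the following summary.

**Definition 3.1.** An *$(\eta,\rho)$-sketch* of $F$ is a finite set $P$ of positive prices with numbers $\tilde q(p)\ge0$ such that the following hold, where $\widetilde G(\lambda)=\max\{0,\max_{p\in P}(p-\lambda)\tilde q(p)\}$.

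- **(S1)** $\tilde q(p)\le q(p)\le(1+\eta)\tilde q(p)+\eta\rho R^*/\max P$ for all $p\in P$.
- **(S2)** $\widetilde G(\lambda)\ge((1-\eta)x-\lambda)\,q(x)-\eta\rho\,(R^*+\lambda)$ for all $x,\lambda\ge0$.

Call $r>0$ a *cutoff* if $q(r)\ge\varepsilon\rho$ and $q((1+\varepsilon)r)\le2\varepsilon\rho$. Section 4 finds a cutoff from either hint.

**Theorem 3.2.** *Let $F$ be regular, let $r$ be a cutoff, and let $\beta\in[\varepsilon\rho,\rho]$ satisfy*

$$\beta\le q(r)+3\rho R^*/r.\tag{3}$$

*With probability at least $1-\delta$, Algorithm 1 outputs an $(O(\varepsilon),\rho)$-sketch using $\widetilde O\big(\varepsilon^{-5/2}(\rho\beta)^{-1/2}\big)$ queries, of which $\widetilde O(\varepsilon^{-5/2})$ are accepted.*

**Algorithm overview.** The algorithm repeatedly bisects $[0,r]$. For a dyadic interval $[a,c]$ with $a>0$, let $a'=2a-c$. Then $a'\ge0$ and $c\le2a$. Since $h$ is convex and nondecreasing, extrapolating from $a'$ and $a$ bounds $q$ from above on $[a,c]$. Specifically, valid estimates give $q\le\bar g$, where

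$$\frac1{\bar g(x)}=\frac1{\bar q(a)}+\frac{x-a}{c-a}\Big(\frac1{\bar q(a)}-\frac1{\tilde q(a')}\Big)^+ .$$

The interval *passes* if, for all $x\in[a,c]$ and $\lambda\ge0$,

$$(x-\lambda)\bar g(x)\le\max\{0,(a-\lambda)\tilde q(a),(c-\lambda)\tilde q(c)\}+30\varepsilon\big(c\,(\tilde q(c)+\beta)+\lambda\rho\big).\tag{4}$$

Thus no interior price is much better than both endpoints, for any cost. The left side is monotone in $x$ and both sides are piecewise linear in $\lambda$, so the test takes constant time.

> **Algorithm 1: Unified algorithm for regular and MHR**
>
> **Input:** $\varepsilon,\delta,\rho,\beta$ and a cutoff $r$.
>
> 1. Set $D=\lceil2\log_2\frac1{\varepsilon\rho}\rceil$ and $\tilde q(0)=\bar q(0)=1$. Open $[0,r]$ at depth $0$.
> 2. For $d=0,\dots,D$, and each open interval $[a,c]$ of depth $d$:
>    - Run $\mathrm{Estimate}(\cdot,\varepsilon,\beta)$, with failure probability $\delta2^{-D}$, on each positive price among $a',a,c$ not yet estimated.
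>    - If $d<D$, and either $a=0$ or the interval fails (4), open its two halves at depth $d+1$.
>
> **Output:** the set $P$ of estimated prices, with the numbers $\tilde q(p)$.

### 3.1 Proving Theorem 3.2

At most $2^D$ prices are estimated, so all estimates are valid with probability at least $1-\delta$. We condition on this event.

Fix a dyadic interval $[a,c]$ with $a>0$ and width $w=c-a$. Write the chords of $h$ over $[a',a]$ and $[a,c]$ as

$$x\mapsto\sigma x-y\qquad\text{and}\qquad x\mapsto\sigma'x-y'.$$

Convexity and $h(0)=1$ give $0\le\sigma\le\sigma'$ and $-1\le y\le y'$. Both chords pass through $(a,h(a))$, so $y'-y=a(\sigma'-\sigma)$. Put $Y=y+2$ and $Y'=y'+2$. Let $g(x)=1/(\sigma x-y)$ be the noiseless version of $\bar g$, so that $q\le g\le q(a)$ on $[a,c]$.

**Claim 3.3.** *On $[a,c]$ we have $\bar g\le g+11e$, where $e=\varepsilon(q(a)+\beta)$.*

The proof is in Appendix B. The next lemma is the core of the analysis. A failed test uses up two bounded potentials, and it uses up more of them when the price is expensive to test.

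**Lemma 3.4.** *If $h(c)\le2h(a)$ and $[a,c]$ fails (4), then*

$$\frac{Y'-Y}{Y}\left(\frac{c-a}{a}+\frac{h(c)-h(a)}{h(a)}\right)>\frac\varepsilon4\,\big(1+\rho h(a)\big).$$

*Proof.* Let $(x,\lambda)$ violate (4). Then $x>\lambda$. The function $x\mapsto(x-\lambda)g(x)$ is nonincreasing if $\sigma\lambda\le y$ and increasing otherwise. Its maximum on $[a,c]$ is therefore $(a-\lambda)q(a)$ in the first case, and at most $(c-\lambda)q(c)+c\,(g(c)-q(c))$ in the second.

The estimates at $a$ and $c$ have error at most $e$. With Claim 3.3, this gives

$$(x-\lambda)\bar g(x)\le\max\{0,(a-\lambda)\tilde q(a),(c-\lambda)\tilde q(c)\}+12ce+\mathbb 1\{\sigma\lambda>y\}\,c\,(g(c)-q(c)).$$

Now $12e\le24\varepsilon(q(c)+\beta)$, whereas $30\varepsilon(\tilde q(c)+\beta)\ge27\varepsilon(q(c)+\beta)$. So the violation forces

$$\sigma\lambda>y\qquad\text{and}\qquad c\,(g(c)-q(c))>\varepsilon\,(c\,q(c)+\lambda\rho).\tag{5}$$

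Write $h_a=h(a)=\sigma a-y$. The first inequality in (5) gives $\lambda\ge ay^+/(y^++h_a)$. Also,

$$g(c)-q(c)=g(c)q(c)(\sigma'-\sigma)w\le q(c)\,\frac{(y'-y)w}{a\,h_a}.$$

Divide the second inequality in (5) by $cq(c)$, and use $c\le2a$ and $h(c)\ge h_a$. We obtain

$$\frac{(y'-y)w}{a\,h_a}>\varepsilon\left(1+\frac{\rho h_ay^+}{2(y^++h_a)}\right).$$

Multiplying by $y^++h_a$ yields

$$(y'-y)\Big(\frac wa+\frac{wy^+}{ah_a}\Big)>\varepsilon\Big(y^++h_a+\frac{\rho h_ay^+}2\Big)\ge\frac\varepsilon2(1+\rho h_a)(y^++1)\ge\frac\varepsilon4(1+\rho h_a)\,Y.$$

The middle step uses $2h_a\ge1+\rho h_a$. Finally, $y^+\le\sigma'a$, so $wy^+/a\le h(c)-h(a)$. ∎

*Proof of Theorem 3.2.* **Counting queries.** Let $L=\log_2(n/\varepsilon)$, so $D=O(L)$. Fix a depth, and consider all dyadic intervals of that depth from left to right. Over those with $a>0$, the sums

$$\sum\log_2\frac{Y'}{Y}\qquad\text{and}\qquad\sum\log_2\frac{c\,h(c)}{a\,h(a)}$$

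have nonnegative terms and telescope. Both are $O(L)$, because $1\le h\le1/(\varepsilon\rho)$ on $[0,r]$ and $1\le Y\le Y'\le2+2^D/(\varepsilon\rho)$.

Call an interval *exceptional* if $a=0$, $h(c)>2h(a)$ or $Y'>2Y$. There are $O(L)$ exceptional intervals. Let $\mathcal B$ be the set of all other split intervals of this depth. Since $t-1\le\log_2t$ on $[1,2]$, Lemma 3.4 gives

$$\log_2\frac{Y'}Y\cdot\log_2\frac{c\,h(c)}{a\,h(a)}>\frac\varepsilon4(1+\rho h(a))\qquad\text{for }[a,c]\in\mathcal B.$$

By Cauchy–Schwarz,

$$\sum_{[a,c]\in\mathcal B}\sqrt{1+\rho h(a)}=O(L\varepsilon^{-1/2}).\tag{6}$$

Splitting $[a,c]$ introduces at most two new prices, both at most $c$. Each costs $O(K/(q(c)+\beta))$ queries, with $K=\widetilde O(\varepsilon^{-2})$. This is always $O(K/\beta)$. For an interval in $\mathcal B$ we have the better bound

$$\frac1{q(c)+\beta}\le\sqrt{\frac{h(c)}\beta}\le\sqrt{\frac{2(1+\rho h(a))}{\rho\beta}}.$$

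Since $\beta\ge\varepsilon\rho$, we also have $1/\beta\le(\varepsilon\rho\beta)^{-1/2}$. Summing over depths with (6) gives $O(KL^2(\varepsilon\rho\beta)^{-1/2})$ queries. The same count gives $O(L^2\varepsilon^{-1/2})$ estimated prices, each with $O(K)$ acceptances.

**Proving (S1).** By (3), every $p\le r$ satisfies

$$\beta\le q(p)+3\rho R^*/r.\tag{7}$$

Hence $q(p)-\tilde q(p)\le2\varepsilon q(p)+3\varepsilon\rho R^*/r$. As $\max P\le r$, (S1) holds with $\eta=4\varepsilon$.

**Proving (S2).** We may assume $x>\lambda$. Suppose first that $x\le r$. Then $x$ lies in an interval $[a,c]$ that passed or has depth $D$.

If it passed, then (4), $c\le2x$ and $\tilde q(c)\le q(x)$ give

$$(x-\lambda)q(x)\le\widetilde G(\lambda)+30\varepsilon\big(2x(q(x)+\beta)+\lambda\rho\big).$$

If it has depth $D$, its width is $w\le(\varepsilon\rho)^2r\le\varepsilon\rho R^*$. When $a\le\lambda$ we have $(x-\lambda)q(x)\le w$. When $a>\lambda$,

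$$\widetilde G(\lambda)\ge(a-\lambda)\big((1-\varepsilon)q(x)-\varepsilon\beta\big)\ge(x-\lambda)q(x)-w-\varepsilon x(q(x)+\beta).$$

In every case, (7) gives (S2) for $x\le r$ with some $\eta_0=O(\varepsilon)$.

Let $r^+=(1+\varepsilon)r$. For $r<x\le r^+$, the inequality at $r$ implies the inequality at $x$ with $\eta_1=\eta_0+\varepsilon$. For $x>r^+$, Lemma 2.1 and $q(r^+)\le2\varepsilon\rho$ give

$$((1-\eta_1)r^+-\lambda)\,q(r^+)\ge(1-\eta_1-2\varepsilon)\,xq(x)-2\varepsilon\rho\lambda.$$

So (S2) holds for all $x$ with $\eta=\eta_1+2\varepsilon$. ∎

## 4 Upper Bounds for Regular and MHR

### 4.1 From Sketches to Auctions

The following reduction does not assume regularity.

**Theorem 4.1.** *Let $\rho$ be admissible, let $\eta<1$, and let every $R_i^*$ be finite. From an $(\eta,\rho_i)$-sketch of each $F_i$, one can construct a deterministic truthful auction with revenue at least $(1-5\eta)\mathsf{Opt}$.*

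*Proof.* **The auction.** Fix a bidder. Her function $\widetilde G$ is convex and piecewise linear. It has breakpoints $0=s_0<s_1<\dots<s_m$, equals $(p_j-\lambda)\tilde q(p_j)$ on $[s_{j-1},s_j]$, and vanishes from $s_m=p_m$ onward. Here $p_1<\dots<p_m$ are prices in $P$.

Give a bid $v$ the *score* $s(v)=s_j$ for the largest $j$ with $p_j\le v$, and score $0$ if there is no such $j$. Among feasible sets of bidders with positive scores, serve one of maximum total score, breaking ties by a fixed order on sets. Charge each winner her threshold bid. The allocation rule is monotone, so the auction is truthful and individually rational. Let $\mathbf s$ be the random vector of scores.

**Revenue is close to total score.** Fix the other bids, and suppose that bidder $i$ has threshold $p_l$. Her expected score, counted when she wins, is

$$\mathbb E[s(v)\mathbb 1\{v\ge p_l\}]=s_l\,q(p_l)+\sum_{j>l}(s_j-s_{j-1})\,q(p_j).$$

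With $\tilde q$ in place of $q$, the right side equals $s_l\tilde q(p_l)+\widetilde G(s_l)=p_l\tilde q(p_l)$. Its coefficients are nonnegative and sum to $s_m\le\max P$. By (S1), it is therefore at most $(1+\eta)p_lq(p_l)+\eta\rho_iR_i^*$. Summing over bidders and using (2),

$$\mathbb E\,W(\mathbf s)\le(1+\eta)\,\mathsf{Rev}+\eta\,\mathsf{Opt}.\tag{8}$$

**Total score is close to $\mathsf{Opt}$.** For $\lambda\in[s_{j-1},s_j)$ we have $\Pr[s(v)>\lambda]=q(p_j)\ge\tilde q(p_j)$. Integrating gives $\mathbb E(s(v)-\lambda)^+\ge\widetilde G(\lambda)$ for every $\lambda\ge0$.

Cap all values at $B<\infty$. Let $\mathsf{Opt}_B$ and $\phi_i$ be the resulting optimum and ironed virtual values, and put $z_i=(1-\eta)\phi_i^+$. Lemma 2.2 and (S2) give

$$\mathbb E(s_i(v_i)-\lambda)^+-\mathbb E(z_i-\lambda)^+\ge-\eta\rho_i(R_i^*+\lambda)\qquad\text{for all }\lambda\ge0.$$

Let $\mathbf z^t$ have independent coordinates, where coordinate $i$ is a copy of $s_i(v_i)$ with probability $t$ and a copy of $z_i$ otherwise. Put $f(t)=\mathbb E\,W(\mathbf z^t)$, a polynomial in $t$. Differentiate one coordinate at a time and use (1). Since $\lambda_i(\mathbf z^t)$ is independent of coordinate $i$,

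$$f'(t)\ge-\eta\sum_i\rho_i\big(R_i^*+\mathbb E\lambda_i(\mathbf z^t)\big)\ge-\eta\,\mathsf{Opt}-\eta f(t).$$

The last step is admissibility. Integrating, we get

$$\mathbb E\,W(\mathbf s)=f(1)\ge e^{-\eta}f(0)-\eta\,\mathsf{Opt}\ge(1-2\eta)\,\mathsf{Opt}_B-\eta\,\mathsf{Opt}.$$

On capped values, any auction earns at least what it originally earned on profiles with all values below $B$. Hence $\sup_B\mathsf{Opt}_B\ge\mathsf{Opt}$ by monotone convergence. Combining with (8) gives $\mathsf{Rev}\ge\frac{1-4\eta}{1+\eta}\mathsf{Opt}\ge(1-5\eta)\mathsf{Opt}$. ∎

### 4.2 Value-Range and One-Sample Hints

The hint is needed only to find a cutoff. Its use below adapts the interval localization of Tang, Wang and Zhang (2026).

**Lemma 4.2.** *Let $F$ be regular and not identically zero. With either hint, a cutoff can be found with probability at least $1-\delta$ using $\widetilde O(1/(\varepsilon\rho))$ queries, of which $\widetilde O(1)$ are accepted.*

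*Proof.* We first find prices $\ell<u$ with $q(\ell)\ge1/2$ and $q(u)\le\varepsilon\rho$. With the range hint, take $\ell=1$ and $u=2H$.

With a sample $v_0$, put $\gamma=\delta/4$, $\ell=\gamma v_0$ and $u=2v_0/(\gamma\varepsilon\rho)$. Letting $a\to0$ in Lemma 2.1 shows that $v_0>0$ almost surely. With probability at least $1-2\gamma$, both $q(v_0)\ge\gamma$ and $1-q(2v_0)\ge\gamma$. Then Lemma 2.1 with $(a,x)=(\ell,v_0)$ gives $q(\ell)\ge1/2$. With $(a,x)=(2v_0,u)$ it gives $q(u)\le\varepsilon\rho$.

Now run binary search on the grid $\ell(1+\varepsilon)^j$, from $\ell$ to the first point above $u$. Call a price *high* if $\mathrm{Estimate}(p,1/10,\varepsilon\rho)$ returns $\tilde q(p)\ge\varepsilon\rho$, and *low* otherwise. Treat the first grid point as high and the last as low. High prices have $q\ge\varepsilon\rho$, and low prices have $q\le2\varepsilon\rho$. The search ends with a high price followed by a low one, and the former is a cutoff. ∎

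**Theorem 4.3.** *Let $\rho$ be admissible and $\Phi=\sum_i1/\rho_i$. A $(1-\varepsilon)$-optimal auction can be learned with probability at least $1-\delta$ from*

1. *$\widetilde O(\Phi\,\varepsilon^{-3})$ queries for regular bidders, with either hint;*
2. *$\widetilde O(\Phi\min\{\sqrt H\varepsilon^{-5/2},\varepsilon^{-3}\})$ queries for regular bidders, with the range hint;*
3. *$\widetilde O(\Phi\,\varepsilon^{-5/2})$ queries for MHR bidders, with either hint.*

*One can take $\Phi=n^2$ in every environment, and $\Phi\le(1+\ln n)^2\Gamma$ in every matroid.*

*Proof.* A bidder whose sample is $0$ is almost surely identically zero, and gets the empty sketch. For every other bidder, apply Lemma 4.2 and Theorem 3.2 with $\rho=\rho_i$ and failure probability $\delta/(2n)$ each. It remains to choose $\beta$ satisfying (3). The choice $\beta=\varepsilon\rho$ is always valid, because $q(r)\ge\varepsilon\rho$.

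1. Take $\beta=\varepsilon\rho$.
2. Take $\beta=\rho\max\{\varepsilon,1/H\}$. This is valid because $r\le H$ and $R^*\ge1$.
3. Take $\beta=\rho\max\{\varepsilon,1/L_0\}$, where $L_0=\ln\frac1{\varepsilon\rho}$. Convexity of $-\ln q$ gives $q(r/L_0)\ge q(r)^{1/L_0}\ge1/e$. So $r/L_0\le3R^*$, and the choice is valid.

Sum the query bounds over bidders, apply Theorem 4.1, and rescale $\varepsilon$. The learner aborts if it exceeds the stated budget, which happens only on the failure event. The last sentence of the theorem is Lemma 2.4. ∎

## 5 Lower Bounds for Regular and MHR

All lower bounds allow randomized auctions and apply to learners that succeed with probability at least $2/3$.

**Hard distributions.** Fix an integer $m\ge1$ and put $w=1/m$. Split $[1,2)$ into cells $C_j=[1+(j-1)w,1+jw)$. For $\omega\in\{0,1\}^m$, let $\chi_\omega$ be the continuous piecewise linear function that vanishes on $(-\infty,1]$ and has the following slopes on the three thirds of $C_j$:

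$$w\cdot\big(j-\tfrac14,\ j-\tfrac14,\ j+\tfrac12\big)\ \text{ if }\omega_j=0,\qquad w\cdot\big(j-\tfrac12,\ j+\tfrac14,\ j+\tfrac14\big)\ \text{ if }\omega_j=1.$$

This function is convex, and both it and its slope lie in $[0,3/2]$. We define two families, writing the value $v$ in terms of a coordinate $u$.

- **Regular family.** The parameters are $\tau\in(0,1]$ and $t\in(0,1/2]$. Put $v=u/\tau$ and $q(v)=\min\{1,\,t/(u+\tau\chi_\omega(u))\}$ for $0\le u\le2$. Let $J=[0,3]$.
- **MHR family.** Let $L=\ln(2n)$, $t=e^{-L}$ and $\tau=1$. Put $v=L-1+u$ and $q(v)=\exp(-v-\chi_\omega(u))$ for $0\le v\le L+1$. Let $J=[L-1,L+1]$.

In both families $q=0$ for $u>2$. Call a value *active* if $u\ge1$.

**Lemma 5.1.** *The two families are regular and MHR, respectively, and have the following properties.*

1. *A value is active with probability $t$. The law of inactive values does not depend on $\omega$, and their virtual values are at most $\min J$.*
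2. *On $C_j$, the density of $u$ is $\Theta(t)$ and depends only on $\omega_j$.*
3. *Flipping $\omega_j$ affects only queries at prices in $C_j$, each with KL divergence $O(t\tau^2w^4)$. It changes the law of a full value by KL divergence $O(t\tau^2w^3)$.*
4. *On the middle third of $C_j$, the virtual value is $\phi^{\omega_j}(u)$, where $\phi^0(u),\phi^1(u)\in J$ and $\phi^1(u)-\phi^0(u)\ge w/13$.*
5. *In the regular family, $\phi^0$ and $\phi^1$ are constant on that third, inactive virtual values are $0$, and $\mathbb E\phi^+\le4t/\tau$.*

We also use an adaptive form of Assouad's (1983) lemma.

**Lemma 5.2.** *Let $\omega$ be uniform on $\{0,1\}^A$, and assign each possible query to at most one $a\in A$. Suppose that flipping $\omega_a$ affects only queries assigned to $a$, each with KL divergence at most $k_1$, and changes the hint by KL divergence at most $1/100$. Let $\hat\omega_a$ be a guess computed from the learner's output and $\omega_{-a}$. If the learner makes at most $|A|/(100k_1)$ queries, then with probability greater than $1/3$ at least $|A|/10$ guesses are wrong.*

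Both lemmas are proved in Appendix B.

### 5.1 Single Item

**Theorem 5.3.** *Consider a single item and $n\ge2$ bidders.*

1. *Regular bidders on $[1,H]$, with $H\ge2$, require $\Omega(n^2\min\{\sqrt H\varepsilon^{-5/2},\varepsilon^{-3}\})$ queries.*
2. *For an absolute constant $c>0$ and $\varepsilon\le c/\ln(2n)$, MHR bidders on $[1,2]$ require $\Omega(n^2(\varepsilon\ln2n)^{-5/2})$ queries, even with both hints.*

*Proof.* Each of the first $n-1$ bidders, called *hard*, gets a distribution from the relevant family, with $t=\tau/(2n)$ and her own uniformly random $\omega$. Thus $A=[n-1]\times[m]$. Bidder $n$ is uniform on $[0,4]$ in part 1 and on $[L,L+1]$ in part 2. Her virtual value $\lambda$ has density $\Omega(1)$ on $J$.

For $a=(i,j)$, let $E_a$ be the event that:

- $u_i$ lies in the middle third of $C_j$;
- all other hard bidders are inactive;
- $\lambda$ lies in the middle half of $[\phi^0(u_i),\phi^1(u_i)]$.

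These events are disjoint. On $E_a$, the highest virtual value belongs to bidder $i$ if $\omega_a=1$, and to bidder $n$ otherwise. Call the allocation *wrong* if $i$ loses when $\omega_a=1$, or wins when $\omega_a=0$. A wrong allocation on $E_a$ loses at least $w/52$ in virtual surplus.

Let $\mu_a$ be the pointwise minimum, on $E_a$, of the two laws of the value profile under $\omega_a=0$ and $\omega_a=1$. The other hard bidders are all inactive with probability at least $1/2$, so $\mu_a$ has mass $\Omega(tw\cdot w)$. Guess $\hat\omega_a=1$ if the output auction serves $i$ with probability at least $1/2$ under the normalized $\mu_a$, and guess $0$ otherwise. By Lemma 2.2, each wrong guess contributes $\Omega(tw^3)$ to $\mathsf{Opt}-\mathsf{Rev}$.

Now replace every value $v$ by $1+v/Z$, where $Z=4$ in part 1 and $Z=L+1$ in part 2. This preserves regularity and MHR, and applies the same map to virtual values. The preceding losses are divided by $Z$, and $\mathsf{Opt}\le3$ in both parts. By Lemmas 5.1 and 5.2, a learner that makes at most

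$$\frac{|A|}{100k_1}=\Omega\Big(\frac{n^2}{\tau^3w^5}\Big)\tag{9}$$

queries loses $\Omega(|A|\,tw^3/Z)=\Omega(\tau w^2/Z)$ with probability greater than $1/3$.

Let $C$ be a large constant. In part 1, take $\tau=\max\{1/(H-1),C^2\varepsilon\}$ and $m=\lfloor\sqrt{\tau/\varepsilon}/C\rfloor\ge1$. The values lie in $[1,1+1/\tau]\subseteq[1,H]$, and the loss exceeds $3\varepsilon$. The bound (9) becomes $\Omega(n^2\tau^{-1/2}\varepsilon^{-5/2})$.

In part 2, take $m=\lfloor1/(C\sqrt{\varepsilon L})\rfloor$. The values lie in $[1,2]$, and the loss exceeds $3\varepsilon$. The bound (9) becomes $\Omega(n^2(\varepsilon L)^{-5/2})$. For small $c$, the divergence $O(tw^3)$ of the sample hint is at most $1/100$, as Lemma 5.2 requires. ∎

### 5.2 Matroids

**Theorem 5.4.** *For every matroid, regular bidders with the one-sample hint require $\Omega(\Gamma\varepsilon^{-3})$ queries, even if each query reveals a fresh value of the chosen bidder.*

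*Proof.* Let $S$ attain $\Gamma$, and put $N=|S|$ and $k=\mathrm{rk}(S)$. Use the regular family with $m=1$ and $\tau=C\varepsilon$, for a large constant $C$. Write $\phi^1=\lambda+\Delta$ and $\phi^0=\lambda-\Delta$, so that $1/26\le\Delta\le\lambda\le3$. Bidders not mentioned below have value $0$.

We construct a set $A$ of bidders with independent random bits $\omega_i$, and events $E_i$ for $i\in A$. Call $i\in A$ *misallocated* if $E_i$ occurs and either $i$ loses with $\omega_i=1$ or $i$ wins with $\omega_i=0$. In each of the two cases below, we show that for every winner set $X$,

$$W(\phi^+)-\sum_{i\in X}\phi_i\ \ge\ \Delta\cdot\#\{\text{misallocated bidders}\}.\tag{10}$$

**Case 1: $N<2k$.** Here $\Gamma<4k$. Let $A$ be a basis of $S$, and give its members the regular family with $t=3\tau$. Their values are at least $3$, so we may subtract $\lambda$ from all of them. This preserves regularity and makes the two middle-third virtual values $\pm\Delta$. Let $E_i$ be the event that $u_i$ is in the middle third. Since $A$ is independent, (10) holds bidder by bidder. Also $\mathsf{Opt}\le12k$.

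**Case 2: $N\ge2k$.** Give each member of a basis $B$ of $S$ the deterministic value $\lambda$. Repeatedly remove a maximum independent set from $S\setminus B$ until fewer than $N/4$ elements remain. Each removed set has size at least $(N/4)^2/\Gamma=k/16$. So their union $U$ has $|U|\ge N/4$ and consists of $d\le16N/k$ independent sets. Give the members of $U$ the regular family with $t=\tau k/(32N)$. Then $\mathsf{Opt}\le3k+4Nt/\tau\le4k$.

Let $V\subseteq U$ be the random set of active bidders. Any independent set has at most $|V|$ members in the span of $V$. Therefore

$$\sum_{i\in U}\Pr[i\in\mathrm{span}(V\setminus\{i\})]\le d\,t\,|U|\le|U|/4.$$

Let $A$ consist of the bidders in $U$ for whom this probability is at most $1/2$, so $|A|\ge N/8$. Fix the bits of $U\setminus A$ arbitrarily. Let $E_i$ be the event that $u_i$ is in the middle third and $i\notin\mathrm{span}(V\setminus\{i\})$.

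All virtual values are nonnegative. With $V_z=\{i:\phi_i>z\}$, the left side of (10) equals

$$\int_0^\infty\big(\mathrm{rk}(V_z)-|X\cap V_z|\big)\,dz,$$

and the integrand is nonnegative.

- For $z\in(\lambda,\lambda+\Delta)$ we have $V_z\subseteq V$. Each misallocated bidder with $\omega_i=1$ lies in $V_z\setminus X$ and is not spanned by the rest of $V_z$. All of them can be added to the independent set $X\cap V_z$, so the integrand is at least their number.
- For $z\in(\lambda-\Delta,\lambda)$ we have $B\subseteq V_z\subseteq S$, so $\mathrm{rk}(V_z)=k\ge|X\cap S|$. Each misallocated bidder with $\omega_i=0$ lies in $(X\cap S)\setminus V_z$, so the integrand is at least their number.

This proves (10).

**Finishing the proof.** In both cases, $\mathsf{Opt}=O(k)$ and $|A|t=\Theta(\tau k)$. On $E_i$, the minimum of the two laws of the profile under $\omega_i=0$ and $\omega_i=1$ has mass $\Omega(t)$. Use this measure, which is determined by $\omega_{-i}$, to define $\hat\omega_i$ as in Theorem 5.3. By (10), each wrong guess contributes $\Omega(t)$ to the loss. So $|A|/10$ wrong guesses lose $\Omega(\tau k)$, which exceeds $\varepsilon\,\mathsf{Opt}$ when $C$ is large.

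A full value, including the hint, has divergence $O(t\tau^2)$. Lemma 5.2 therefore forces $\Omega(|A|/(t\tau^2))$ queries. This is $\Omega(k\varepsilon^{-3})$ in Case 1 and $\Omega(N^2\varepsilon^{-3}/k)$ in Case 2. ∎

## 6 Results for General Distributions

Without regularity, one sample is insufficient even for one buyer (Tang, Wang and Zhang, 2026). We therefore use the range hint.

### 6.1 Upper Bound with Value-Range Hint

**Theorem 6.1.** *For arbitrary distributions on $[1,H]$, and $\Phi$ as in Theorem 4.3, $\widetilde O(\Phi H\varepsilon^{-3})$ queries suffice.*

*Proof.* For each bidder, run $\mathrm{Estimate}(p,\varepsilon,\rho/H)$ on every price $p=(1+\varepsilon)^j\le H$ with $j\ge0$. This takes $\widetilde O(H\varepsilon^{-3}/\rho)$ queries, of which $\widetilde O(\varepsilon^{-3})$ are accepted. Since $R^*\ge1$, (S1) holds with $\eta=2\varepsilon$.

It suffices to check (S2) for $x\in[1,H]$. Choose a grid price $a\in[(1-\varepsilon)x,x]$. If $a<\lambda$, the right side of (S2) is nonpositive. Otherwise,

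$$(a-\lambda)\tilde q(a)\ge(a-\lambda)q(x)-\varepsilon x\,(q(x)+\rho/H)\ge((1-2\varepsilon)x-\lambda)q(x)-\varepsilon\rho R^*.$$

Apply Theorem 4.1 and rescale $\varepsilon$. ∎

### 6.2 Lower Bound with Value-Range Hint

**Theorem 6.2.** *For a single item, $n\ge2$ and $H\ge2$, general distributions on $[1,H]$ require $\Omega(n^2H\varepsilon^{-3})$ queries.*

*Proof.* Put $m=\lfloor1/(1300\varepsilon)\rfloor\ge20$ and $t=1/(2n(H-1))$. For $0\le j\le m$, let

$$p_j=1+(H-1)\frac{m+j}{2m}.$$

The *type-$0$* distribution is supported on $\{1,p_0,\dots,p_m\}$ and has $q(p_j)=tm/(m+j)$. Thus $(p_j-1)q(p_j)=1/(4n)$ for every $j$. For $j\ge1$, *type $j$* moves the mass at $p_{j-1}$ to $p_j$. This raises $(p_j-1)q(p_j)$ by an amount in $[1/(8nm),1/(4n)]$ and leaves the other grid prices unaffected. Types $0$ and $j$ differ only on queries in $(p_{j-1},p_j]$, each with divergence at most $k_1=4t/m^2$.

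Bidder $n$ has value $1$. Every other bidder is *hard*. She independently has type $0$ with probability $1/2$, and otherwise a uniform type in $[m]$. By Lemma 2.2, $\mathsf{Opt}\le1+\sum_{i<n}\mathbb E(\phi_i-1)^+\le2$.

**Decomposing the loss.** Fix the other bids. On the grid, a truthful auction allocates to a hard bidder $i$ as a random posted price $\theta\in\{1,p_0,\dots,p_m,\infty\}$ would, and charges no more. Let $Z_i$ be the event that all other bids equal $1$, so $\Pr[Z_i]\ge1/2$. Let $\theta_i$ be the random price on that event. Its law depends only on the auction.

Let $x_i$ denote allocation probabilities, and put $d_i(\theta)=\mathbb E[\phi_i\mathbb 1\{v_i\ge\theta\}]-\theta q_i(\theta)\ge0$, with $d_i(\infty)=0$. Then

$$\mathsf{Rev}\le\mathbb E\sum_ix_i\phi_i-\sum_{i<n}\Pr[Z_i]\,\mathbb E\,d_i(\theta_i).$$

A bidder with value $1$ has $\phi_i\le1$, and $\phi_n=1$. Considering separately whether zero, one or more values exceed $1$, we get the pointwise bound

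$$\max_i\phi_i-\sum_ix_i\phi_i\ge\sum_{i<n}\mathbb 1_{Z_i}\big((\phi_i-1)^+-x_i(\phi_i-1)\big).$$

Taking expectations and combining the two displays,

$$\mathsf{Opt}-\mathsf{Rev}\ge\frac12\sum_{i<n}\Big(\sup_p\,(p-1)q_i(p)-\mathbb E[(\theta_i-1)q_i(\theta_i)]\Big).$$

Guess type $j\ge1$ for bidder $i$ if $\Pr[\theta_i=p_j]>1/2$, and type $0$ if there is no such $j$. Call $i$ *missed* if her type is nonzero and the guess is wrong. Each missed bidder contributes at least $1/(32nm)$ to the loss.

**Many bidders are missed.** Suppose the learner makes $T\le(n-1)m/(400k_1)$ queries, of which $N_{ij}$ go to bidder $i$ at prices in $(p_{j-1},p_j]$. The chain rule and Pinsker's inequality give

$$\Pr[\text{guess}_i=j\mid\text{type}_i=j]\le\Pr[\text{guess}_i=j\mid\text{type}_i=0]+\sqrt{\tfrac12k_1\,\mathbb E[N_{ij}\mid\text{type}_i=0]}.$$

Each bidder has type $0$ with probability $1/2$, so $\sum_{i,j}\mathbb E[N_{ij}\mid\text{type}_i=0]\le2T$. The average of the right side over $(i,j)$ is therefore at most $1/m+1/20\le1/10$.

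The expected fraction of hard bidders who are missed is thus at least $0.45$. With probability at least $(0.45-0.1)/0.9>1/3$, this fraction is at least $1/10$. The loss is then at least $1/(640m)>\varepsilon\,\mathsf{Opt}$. Hence a successful learner needs $\Omega(nm/k_1)=\Omega(n^2H\varepsilon^{-3})$ queries. ∎

## 7 Sequential Sales and Additive Error

In a *sequential sale*, a fresh value profile is drawn and the seller offers one item to the bidders in turn, at prices of her choice. The round ends at the first acceptance. The seller observes only who bought the item, if anyone.

**Corollary 7.1.** *In each row of Table 1, the number of sequential sales needed to learn a $(1-\varepsilon)$-optimal single-item auction is the last entry divided by $n$, up to polylogarithmic factors.*

*Proof.* One round can be simulated with $n$ queries, which gives the lower bounds.

For the upper bounds, our learner treats the bidders separately. In each round, offer every unfinished bidder, in turn, her next query price. Whether she is reached is independent of her value, so her answers have the correct law.

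A round without a sale advances every unfinished bidder. The number of such rounds is at most the per-bidder query bound, which is the table entry divided by $n$. The number of rounds with a sale is the total number of accepted queries. This is $\widetilde O(n\varepsilon^{-5/2})$ for regular and MHR bidders and $\widetilde O(n\varepsilon^{-3})$ for general bidders, which is within the same bound. ∎

Our results also cover the additive model of Paes Leme, Sivan, Teng and Worah (2023a).

**Corollary 7.2.** *For a single item, $n\ge2$, values in $[0,1]$ and additive error $\varepsilon$, the pricing query complexity is $\widetilde\Theta(n^2\varepsilon^{-3})$ for general bidders and $\widetilde\Theta(n^2\varepsilon^{-5/2})$ for regular bidders. The latter also holds for MHR bidders when $\varepsilon\le c/\ln(2n)$.*

*Proof.* For the lower bounds, halve all values in the instances on $[1,2]$. Then $\mathsf{Opt}\ge1/2$, so additive error $\varepsilon$ implies multiplicative error $2\varepsilon$.

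For the upper bounds, add $1$ to every value and add a dummy bidder of value $1$. The new optimum lies in $[1+\mathsf{Opt},2]$. Learn a $(1-\varepsilon/2)$-optimal auction for this instance with $H=2$. Replace each threshold $\theta$ by $(\theta-1)^+$, and treat a sale to the dummy as no sale. Revenue falls by at most $1$, leaving at least $\mathsf{Opt}-\varepsilon$. ∎

## A Auxiliary Lemmas

### A.1 Proof of Lemma 2.4

The first claim follows from $\lambda_i(z)\le W(z)$ and the feasibility of singletons.

In a matroid, $W(z)=\int_0^\infty\mathrm{rk}(\{j:z_j>u\})\,du$. By (1), $\lambda_i(z)$ is the measure of the set of $u\ge0$ for which $\{j\ne i:z_j>u\}$ spans $i$. An independent set $I$ has at most $\mathrm{rk}(\{j:z_j>u\})$ such elements. Hence $\sum_{i\in I}\lambda_i(z)\le W(z)$. This is a form of the balanced-threshold inequality of Kleinberg and Weinberg (2012). So every convex combination of independent sets with coordinates at least $1/n$ is admissible.

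Let $S_1=[n]$. While $S_t\ne\emptyset$, let $I_t$ be a basis of $S_t$ and put $S_{t+1}=S_t\setminus I_t$. Set $Z=\sum_t\sqrt{|I_t|}\le n$, and set $\rho_i=\sqrt{|I_t|}/Z$ for $i\in I_t$. This vector is admissible, and $\sum_i1/\rho_i=Z^2$. Since $|I_t|=\mathrm{rk}(S_t)\ge|S_t|^2/\Gamma$,

$$Z=\sum_t\frac{|I_t|}{\sqrt{|I_t|}}\le\sqrt\Gamma\sum_t\frac{|I_t|}{|S_t|}\le\sqrt\Gamma\,(1+\ln n).\qquad∎$$

### A.2 Proof of Lemma 2.5

Write $q=q(p)$, and let $K=\lceil C\varepsilon^{-2}\ln\frac1{\varepsilon\beta\delta}\rceil$. Let $X_T$ count the acceptances in the first $T$ queries. Stop at the first $T$ with $X_T+\beta T\ge K$, so $T\le\lceil K/\beta\rceil$. Put $\hat q=X_T/T$ and $\nu=\hat q+\beta$. Then $K\le T\nu\le K+2$.

Let $\Lambda=\ln(2\lceil K/\beta\rceil/\delta)$. For large $C$, we have $\Lambda\le\varepsilon^2K/1000$. By Bernstein's inequality and a union bound over the possible values of $T$, with probability at least $1-\delta$,

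$$|\hat q-q|\le\sqrt{2q\Lambda/T}+\Lambda/T\le\varepsilon\sqrt{q\nu/500}+\varepsilon^2\nu/1000\le\varepsilon(q+\nu)/40.$$

Since $\nu\le q+\beta+|\hat q-q|$, this implies $|\hat q-q|\le\varepsilon(q+\beta)/8$. Thus $\nu$ is within a factor $1\pm\varepsilon/8$ of $q+\beta$. The numbers $\tilde q=(\hat q-\varepsilon\nu/4)^+$ and $\bar q=\hat q+\varepsilon\nu/4$ have the required properties. Finally, $T=O(K/(q+\beta))$ and $X_T\le K+2$. ∎

## B Missing Proofs in Sections 3 and 5

### B.1 Proof of Claim 3.3

Put $\xi=e/q(a)$. If $\xi\ge1/10$, then $\bar g\le\bar q(a)\le q(a)+e\le11e$.

Suppose that $\xi<1/10$. Since $q(a')\ge q(a)$, the estimates at both $a'$ and $a$ have relative error at most $\xi$. Hence

$$1/\bar q(a)\ge h(a)-\xi h(a)\qquad\text{and}\qquad1/\tilde q(a')\le h(a')+2\xi h(a).$$

Substituting into the definition of $\bar g$ gives $1/\bar g\ge1/g-4\xi h(a)\ge(1-4\xi)/g$. Therefore $\bar g\le(1+7\xi)g\le g+7e$. ∎

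### B.2 Proof of Lemma 5.1

Convexity of $\chi=\chi_\omega$ makes $h$ convex in the regular family and $-\ln q$ convex in the MHR family. In both, $q=t$ at $u=1$, and $q$ does not depend on $\omega$ for $u\le1$.

The two slope patterns on a cell have the same sum. So flipping $\omega_j$ changes $\chi$ only inside $C_j$. There, it changes $\chi$ by at most $w^2/12$ and $\chi'$ by at most $w/2$. It does not change $\chi$ at the midpoint of the cell. On the middle third, the slope for $\omega_j=1$ is larger by exactly $w/2$.

On $[1,2)$, the density of $u$ is $t(1+\tau\chi')/(u+\tau\chi)^2$ in the regular family and $q\cdot(1+\chi')$ in the MHR family. The density and $q$ are both $\Theta(t)$, and $q\le1/2$. A flip changes $q$ by $O(t\tau w^2)$. It changes the density by a factor $1+O(\tau w)$ on a set of mass $O(tw)$. Bounding KL divergence by chi-squared divergence proves item 3.

Below the top atom, the virtual values in the two families are

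$$\phi=\frac u\tau-\frac{u+\tau\chi}{\tau(1+\tau\chi')}=\frac{u\chi'-\chi}{1+\tau\chi'}\qquad\text{and}\qquad\phi=v-\frac1{1+\chi'}.$$

These lie in $J$ for active values. For inactive values they equal $0$ and $v-1<L-1$, respectively.

The first expression is constant on each linear piece of $\chi$, so we may evaluate it at the midpoint of the cell. Let $\chi_0'$ and $\chi_1'$ be the two middle slopes. In both families we get

$$\phi^1-\phi^0\ge\frac{w/2}{(1+\tau\chi_0')(1+\tau\chi_1')}\ge\frac w{13}.$$

Finally, the top atom of the regular family has mass at most $t/2$ and virtual value $2/\tau$. Hence $\mathbb E\phi^+\le3t+t/\tau\le4t/\tau$. ∎

### B.3 Proof of Lemma 5.2

Let $N_a$ count the queries assigned to $a$. Include the hint and the learner's randomness in the transcript. By the chain rule, the divergence between the transcript under $\omega$ and the transcript with $\omega_a$ flipped is at most $1/100+k_1\mathbb E_\omega N_a$. The average of this bound over $\omega$ and $a$ is at most $1/50$.

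By Pinsker's and Jensen's inequalities, the average total variation distance is at most $1/10$. So the expected fraction of wrong guesses is at least $0.45$. This fraction lies in $[0,1]$, and hence is at least $1/10$ with probability at least $(0.45-0.1)/0.9>1/3$. ∎
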